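\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Soc}{Soc}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\begin{frontmatter}
\title{On the Number of Relations Needed to Generate a Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite word $u$ can be specified, up to renaming its letters, by relations stating that a factor equals another factor or its reversal. Harju, Huova and Zamboni showed that three palindromic relations suffice for every Sturmian factor, and that no bound holds for the Thue--Morse word. We determine the least number $\nu(u)$ of relations, up to a constant factor, for all words of linear complexity. If $\beta$ counts the factors of $u$ with a disconnected extension graph, with multiplicity, then $\nu\le\beta=O((\nu+\sigma)\,\delta\log^2 2\delta)$. Here $\sigma$ is the number of letters and $u$ has at most $\delta l$ factors of each length $l$. The bound does not involve the length of $u$, and the factor $\delta$ is necessary. For power-free words we remove the logarithms and prove the same estimate for palindromic relations, in terms of maximal palindromes. It follows that smallest macro schemes and smallest suffixient sets have polynomially related sizes. It also follows that, on the factors of a primitive morphic word, $\nu$ is bounded or of logarithmic order according as the word is eventually dendric or not.
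\end{abstract}
\end{frontmatter}

\section{Introduction}

Words described by equalities between their own factors occur in the theory of periods \cite{FW}, in word equations \cite{PR}, in data compression \cite{SS,SB} and, as systems of isometries of an interval, in topology and group theory \cite{AHT,GLP}. One bounds the number of equalities from above by exhibiting them. Lower bounds are harder, because a few equalities may identify two letters through a very long chain of deductions.

Let $u=u_1u_2\cdots u_n$ be a nonempty word, and write $u[i,j]=u_i\cdots u_j$. We denote by $u^R$ its reversal, by $\sigma(u)$ its number of distinct letters, and by $p_u(l)$ its number of distinct factors of length $l$. Put $\delta(u)=\max_{l\ge1}p_u(l)/l$.

\begin{definition}
A \emph{relation} of $u$ is a translation or a reflection which maps an interval of positions onto an interval of positions and preserves letters. It is \emph{palindromic} if it reflects an interval onto itself. A set of relations \emph{generates} $u$ if any two positions carrying the same letter are joined by a succession of these relations and their inverses. Let $\nu(u)$ be the least size of a generating set. Let $\mu(u)\in[\nu(u),+\infty]$ be the least size of a generating set of palindromic relations.
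\end{definition}

The function $\mu$ was introduced by Harju, Huova and Zamboni \cite{HHZ}. It is finite on binary words. They described the binary words with $\mu\le3$, which include the Sturmian factors, and proved that $\mu$ is unbounded on the factors of the Thue--Morse word.

Translations have been studied through \emph{bidirectional macro schemes} \cite{SS}. These are factorizations of $u$ into explicit letters and copies of other factors, without circular references. The least number $b(u)$ of phrases satisfies $\nu+\sigma\le b$. Shibata and Bannai \cite{SB} proved that $b\le4(k+\sigma)$ whenever $k$ translations generate $u$, and that finding a smallest such description is NP-hard. Factor complexity places $b$ between $\Omega(\delta)$ and $O(\delta\log n)$ \cite{KNP}, but cannot decide between these extremes. Indeed $\delta$ is bounded on both Sturmian and Thue--Morse factors, while $b$ is bounded on the former and logarithmic on the Thue--Morse prefixes of length $2^k$ \cite{BFI}. The lower bounds of \cite{HHZ} and \cite{BFI} rely on the particular structure of the Thue--Morse word.

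In this paper we give a lower bound for all words, and it is tight whenever $\delta$ is bounded. We use the extension graphs of \cite{BDD}.

\begin{definition}
Frame $u$ as $\$u\$'$ with two new letters. The \emph{extension graph} of a nonempty factor $w$ of $u$ is the bipartite graph with an edge from a left vertex $c$ to a right vertex $c'$ for each factor $cwc'$ of the framed word, and with no isolated vertices. If it has $\kappa(w)$ connected components, put
\[\beta(u)=\sum_w(\kappa(w)-1).\]
\end{definition}

\begin{definition}
An interval $[i,j]$ is \emph{palindromic} if $u[i,j]$ is a nonempty palindrome. It is then \emph{maximal} if $[i-1,j+1]$ is not palindromic. Two palindromic intervals are \emph{linked} if a succession of palindromic relations, each defined on the whole current interval, carries one onto the other. Let $\lambda(u)$ be the number of classes of linked intervals all of whose members are maximal.
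\end{definition}

Both numbers are plain counts, computable in polynomial time.

\begin{example}
For binary $u$, formula \eqref{cycles} below shows that $\beta(u)$ differs by at most $3$ from the number of nonempty words $w$ such that $0w0$, $0w1$, $1w0$ and $1w1$ all occur in $u$. For a Sturmian factor it gives $\beta\le2$. We have $\lambda(0^n)=2$ for $n\ge3$ and $\lambda(00101100)=5$, which are the values of $\mu$ found in \cite{HHZ}.
\end{example}

A word is \emph{$e$-power-free}, for an integer $e\ge2$, if it has no factor $w^e$ with $w$ nonempty. Our main results are the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every nonempty word satisfies
\[\nu\le\beta\le C(\nu+\sigma)\,\delta\log^2 2\delta .\]
If the word is $e$-power-free, then also $\beta\le Ce^2(\nu+\sigma)\,\delta$.
\end{thm}

\begin{thm}\label{pal}
There is an absolute constant $C$ such that every nonempty $e$-power-free word with $\mu<+\infty$ satisfies
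\[\mu\le\lambda\le Ce^2(\mu+\sigma)\,\delta .\]
\end{thm}

Thus $\nu+1$ and $\beta+1$ have the same order on the factors of any infinite word of linear complexity. If that word is binary and power-free, so do $\mu+1$ and $\lambda+1$. We shall see that $\beta$ is the number of translations needed to identify all equal \emph{factors}. Theorem~\ref{main} says that identifying only equal \emph{letters} is not much cheaper. Proposition~\ref{sharp} shows that its factor $\delta$ cannot be improved, even for power-free words. We do not know whether the logarithms can always be removed, or whether Theorem~\ref{pal} needs power-freeness.

Call $wc$ a \emph{right extension} if it is a factor of $u\$'$ and $w$ is right special there, that is, followed by two different letters. The number $\chi(u)$ of right extensions which are not proper suffixes of other right extensions is the size of a smallest \emph{suffixient set} \cite{DGL,FNRU}. Shibata and Bannai \cite{SB} proved $b=O(\chi)$, and our inequality $\nu\le\beta$ is a variant of their argument. In the other direction, \cite{FNRU} and \cite{KK} give $\chi=O(\delta\log2\delta\,\log n)$. To our knowledge no bound on $\chi$ in terms of $b$ alone was known.

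\begin{corollary}\label{chi}
Every nonempty word satisfies $\chi=O(b\,\delta\log^22\delta)$, and hence $\chi=O(b^2\log^22b)$. There are words with arbitrarily large $b$ and $\chi=\Omega(b^2)$.
\end{corollary}

Extension graphs in an infinite word are defined in the same way, without a frame. A recurrent word is \emph{eventually dendric} if all but finitely many of them are trees \cite{DP}. A word is \emph{primitive morphic} if it is a letter-to-letter image of a fixed point of a primitive morphism.

\begin{corollary}\label{infinite}
Let $\omega$ be an infinite word over a finite alphabet.
\begin{itemize}
\item[(i)] The function $\nu$ is bounded on the factors of $\omega$ if and only if only finitely many extension graphs of $\omega$ contain a cycle. For recurrent $\omega$, this means that $\omega$ is eventually dendric.
\item[(ii)] If $\omega$ is primitive morphic and not eventually dendric, then all its long factors $u$ satisfy $\nu(u)=\Theta(\log|u|)$, and so $\mu(u)=\Omega(\log|u|)$. This applies whenever $\omega$ is aperiodic and the primitive morphism has constant length.
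\end{itemize}
Both statements also hold with $b$ in place of $\nu$.
\end{corollary}

\section{Preliminaries}

In Sections 2--4, $z=z_1\cdots z_n$ is a word of length at least $3$ whose first and last letters each occur only once. We write $p=p_z$ and $\delta=\delta(z)\ge3$, and we put
\[s(l)=p(l+1)-p(l)+1\qquad(1\le l\le n).\]
Every factor other than a prefix has a left extension. Hence $s(l)\ge0$, and at most $2s(l)$ factors have the form $cw$ with $c$ a letter and $w$ left special of length $l$. Implied constants are absolute, except in Section 6.

A \emph{window} is a nonempty interval $W=[i,j]\subseteq[1,n]$, and its \emph{label} is $z[i,j]$. If $i<j$, we put
\[xW=[i+1,j],\qquad yW=[i,j-1].\]
A \emph{match} is a pair of distinct windows with the same label. Neither window of a match contains $1$ or $n$. The match is \emph{maximal} if its windows are preceded by different letters and followed by different letters.

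A \emph{congruence} is an equivalence relation on windows which is preserved by $x$ and $y$, and in which equivalent windows have equal labels. Let $I$ be the largest congruence, namely equality of labels. Let $\langle R\rangle$ be the least congruence containing a set $R$ of matches. Two windows are equivalent under $\langle R\rangle$ exactly when they are joined by a chain of \emph{moves}. A move replaces a subwindow of one window of a match in $R$ by the corresponding subwindow of the other. We say that $R$ \emph{generates} $z$ if $\langle R\rangle$ and $I$ agree on windows of length $1$.

For a congruence $H$, let $q_H(l)$ be the number of its classes of windows of length $l$. Let $H^l$ be generated by the matches of $H$ longer than $l$, and put
\[g_H(l)=q_{H^l}(l)-q_H(l),\qquad g(H)=\sum_{l\ge1}g_H(l).\]

\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] We have $H=\langle R\rangle$ for some set $R$ of $g(H)$ matches.
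\item[(ii)] If $R\subseteq H$ and $\langle R\rangle$ agrees with $H$ at length $l$, then $R$ contains at least $g_H(l)$ matches of length $l$.
\item[(iii)] If $z=\$u\$'$, then $g(I)=\beta(u)$. In particular $\beta(u)$ translations generate $u$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose for each $l$ a set of $g_H(l)$ matches of length $l$ which join the classes of $H^l$ into those of $H$, and use downward induction on $l$. For (ii), the longer matches of $R$ lie in $H^l$, the shorter ones give no moves at length $l$, and each match of length $l$ removes at most one class. For (iii), two occurrences of a word $w$ of length $l$ differ by a move of $I^l$ exactly when they are preceded, or followed, by the same letter. So their classes under $I^l$ correspond to the components of the extension graph of $w$.
\end{proof}

Let $\gamma(w)$ be the cycle rank of the extension graph of $w$ in $z=\$u\$'$. Counting edges and vertices gives Cassaigne's formula \cite{Ca}
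\begin{equation}\label{second}
s(l+1)-s(l)=\sum_{|w|=l}\bigl(\gamma(w)-\kappa(w)+1\bigr),
\end{equation}
where $w$ ranges over factors of $u$. Summing over $1\le l\le|u|$, we obtain
\begin{equation}\label{cycles}
\beta(u)=\bigl(p_u(2)-\sigma(u)+1\bigr)+\sum_w\gamma(w).
\end{equation}
The first term is the cycle rank of the graph whose vertices are the letters of $u$ and whose edges are its factors of length $2$. The framing letters lie on no cycle. Hence $\beta$ does not increase on passing to a factor.

Given a congruence $J$, let $A_l$ be the rational vector space whose basis consists of the classes $[W]$ of windows of length $l$. Then $x$ and $y$ induce commuting linear maps $A_{l+1}\to A_l$. Put
\[\Soc=\bigoplus_{l\ge2}\{v\in A_l\mid xv=yv=0\}.\]

\begin{lemma}\label{slope}
Let $J=\langle R\rangle$, let $r(l)$ be the number of matches in $R$ shorter than $l$, and put
\[f(l)=q_J(l+1)-q_J(l)+1+r(l).\]
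Then $0\le f(1)\le f(2)\le\dots\le f(n)=|R|$, and $\dim\Soc\le|R|$.
\end{lemma}

\begin{proof}
Let $V_l$ be the kernel of $x\colon A_{l+1}\to A_l$. The only class missed by $x$ is that of $[1,l]$, so $f(l)=\dim V_l+r(l)$.

The space $V_l$ is spanned by the differences $[W]-[W']$ for which $xW$ and $xW'$ differ by a single move. If $xW$ is not a prefix of the window of the match used, the difference is zero. If it is a proper prefix, the difference lies in $yV_{l+1}$. Otherwise the match has length $l$. Thus $\dim V_l\le\dim yV_{l+1}+r(l+1)-r(l)$, that is,
\[f(l+1)-f(l)\ge\dim(V_{l+1}\cap\ker y).\]
Since $f(1)=\dim V_1$ and $f(n)=|R|$, both claims follow.
\end{proof}

Reflections become matches when we pass to $z=\$u\#u^R\$'$, where $\#$ is a third new letter. Each interval $P$ of positions of $u$ has a direct copy $P^+$ and a mirror copy $P^-$ in $z$. Note that $\delta(z)\le2\delta(u)+3$, and that $z$ is $e$-power-free if $u$ is.

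\begin{lemma}\label{double}
The word $z=\$u\#u^R\$'$ is generated by at most $2\nu(u)+\sigma(u)$ matches, and $\beta(u)\le g(I)$. Moreover $\delta(u)=O(\nu(u)+\sigma(u))$.
\end{lemma}

\begin{proof}
Take a smallest generating set for $u$. Replace a translation $P\to Q$ by the matches $(P^+,Q^+)$ and $(P^-,Q^-)$, and a reflection by $(P^+,Q^-)$ and $(P^-,Q^+)$. Add $(\{i\}^+,\{i\}^-)$ for one occurrence $i$ of each letter. The resulting set $R$ generates $z$. Next, $\beta(u)\le\beta(u\#u^R)=g(I)$. Finally, Lemma~\ref{slope} gives $p(l)\le q_{\langle R\rangle}(l)\le p(1)+|R|(l-1)$.
\end{proof}

\section{A lower bound for arbitrary words}

By Lemmas~\ref{count} and~\ref{double}, the first assertion of Theorem~\ref{main} follows from the next proposition.

\begin{proposition}\label{general}
If $R$ generates $z$, then $g(I)=O\bigl((|R|+1)\,\delta\log^2\delta\bigr)$.
\end{proposition}

We shall divide the lengths into $O(|R|+1)$ ranges. A range may contain arbitrarily many powers of $2$, but on average it contributes only $O(\delta\log^2\delta)$. The first two lemmas adapt the charging argument of Kempa and Kociumaka \cite{KK} and the block counting of \cite{KNP}.

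\begin{lemma}\label{sort}
Let $Q\subseteq[1,n]$ be a union of $t\ge1$ intervals of length at most $h$. There is a set $T$ of $O(t\log2t)$ matches such that $\langle T\rangle$ contains every match of length at least $2h$ whose two windows start in $Q$.
\end{lemma}

\begin{proof}
Sort the suffixes $z[i,n]$, $i\in Q$, lexicographically. If two neighbours, starting at $i$ and $i'$, have a longest common prefix of length at least $2h$, call the match formed by these two prefixes \emph{basic}. Every match of length $l\ge2h$ starting in $Q$ follows from basic matches of length at least $l$.

Let $T$ consist of the basic matches for which $\{i-1,i'-1\}\not\subseteq Q$ or $z_{i-1}\ne z_{i'-1}$. Any other basic match extends to a longer match starting in $Q$. By downward induction on length, $\langle T\rangle$ therefore contains all basic matches. At most $2t$ of them satisfy the first condition. It remains to count those with $z_{i-1}\ne z_{i'-1}$.

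Put $Q'=\{i+d\le n\mid i\in Q,\ h\le d<2h\}$. This is a union of at most $t$ intervals of length less than $2h$. Let $N(w)$ be the number of $j\in Q'$ such that $w$ is a suffix of $z[1,j-1]$. To each word $w$ with $|w|\ge h$ assign a \emph{usual letter}. If the least period of $w$ is at most $h/2$, it is the letter which continues that period to the left. Otherwise it is a letter $c$ maximizing $N(cw)$. For $j\in Q'$ and $h\le d\le j-2$, call $(j,d)$ \emph{unusual} if $z_{j-d-1}$ is not the usual letter of $w=z[j-d,j-1]$.

Fix $j$. If $w$ has a period at most $h/2$ and $c$ is not its usual letter, then $cw$ has no such period, by the theorem of Fine and Wilf \cite{FW}. This case thus accounts for at most one $d$. If $w$ has no such period, its occurrences are more than $h/2$ apart, so $N(w)\le4t$, and an unusual letter at least halves $N$. Hence $(j,d)$ is unusual for at most $1+\log_24t$ values of $d$.

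For a basic match with $z_{i-1}\ne z_{i'-1}$ and each $d\in[h,2h)$, one of $(i+d,d)$ and $(i'+d,d)$ is unusual. An unusual pair arises in this way from at most two basic matches. So there are at most $2|Q'|(1+\log_24t)/h=O(t\log2t)$ such matches.
\end{proof}

\begin{lemma}\label{scale}
For every $l\ge1$ we have $\sum_{l\le i<2l}g_I(i)=O(\delta\log\delta)$.
\end{lemma}

\begin{proof}
Since $g_I(1)\le p(2)$, assume $l\ge2$ and put $m=2l$. Cut $[1,n]$ into blocks of length $m$, the last possibly shorter. Mark the first block, the last three, and every block containing the start $i$ of the leftmost occurrence of a factor of length $m$.

For a marked block other than those four, the $m$ windows of length $2m$ starting in $(i-m,i]$ are leftmost occurrences of their labels. Each such window arises from at most two blocks. Thus at most $2p(2m)/m+4\le4\delta+4$ blocks are marked.

Under the matches of length $m$, every shorter window is equivalent to one starting in a marked block. Apply Lemma~\ref{sort} with $h=\lfloor l/2\rfloor$ and $t=O(\delta)$, and then Lemma~\ref{count}(ii).
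\end{proof}

Let $R_m$ denote the set of all matches of length $m$.

\begin{lemma}\label{witness}
Let $T$ be a set of matches, let $h\ge1$, and write $\sim$ for $\langle R_m\cup T\rangle$. There is a union $Q$ of at most $2s(m)+2|T|$ intervals of length at most $h$ with the following property. If $h<|W|=|W'|\le m$, $x^hW\sim x^hW'$ and $W\not\sim W'$, then $W$ is equivalent to a window starting in $Q$.
\end{lemma}

\begin{proof}
Let $P$ contain the position just before each window of each match in $T$. Add the start of one occurrence of each factor $cw$ with $w$ left special of length $m$. Then $|P|\le2s(m)+2|T|$.

Suppose first that $h=1$. Take a chain of moves from $xW$ to $xW'$, and extend all its windows by one position to the left. Let $W_1,W_2$ be the first consecutive extended windows which are inequivalent. Then $W\sim W_1$, and $xW_1$ is a prefix of a window of the match used. If this match is in $T$, then $W_1$ starts in $P$. Otherwise it consists of two occurrences of a word $w$ of length $m$, preceded by letters $c$ and $c'$. If $c=c'$, then a match of length $m$ gives $W_1\sim W_2$. So $w$ is left special, and $W_1$ is equivalent to a prefix of the chosen occurrence of $cw$. In both cases $W$ is equivalent to a window starting in $P$.

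In general, take the least $i\le h$ with $x^iW\sim x^iW'$. Then $x^{i-1}W$ is equivalent to a window starting in $P$. Suppose that $j\ge1$ and that $x^jW$ is equivalent to a window starting at $k$; then $k\ge2$. By the case $h=1$, the window $x^{j-1}W$ is equivalent to one starting at $k-1$ or in $P$. So we may take $Q=[1,n]\cap\bigcup_{k\in P}(k-h,k]$.
\end{proof}

The key step is the following. It concerns all lengths between $6E$ and $m$ at once.

\begin{lemma}\label{excess}
Let $E\ge1$ be an integer, and suppose that $q_{\langle R_m\rangle}(l)\le p(l)+E$ whenever $E\le l\le m$. Then, with $t=s(m)+1$,
\[\sum_{6E\le l<m}g_I(l)=O(t\log^22t).\]
\end{lemma}

\begin{proof}
Put $h=2E$ and write $\sim$ for $\langle R_m\rangle$. Let $Q$ be the union of $[1,h]$ and the set given by Lemma~\ref{witness} for $T=\emptyset$. Let $(X,X')$ be a match of length $l\in[3h,m]$, and put $W=y^hX$ and $W'=y^hX'$. We claim that either $W\sim W'$, or both are equivalent to windows starting in $Q$.

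Assume $W\not\sim W'$. By symmetry it suffices to treat $W$. Consider the translates $W+i$ and $W'+i$ for $0\le i\le h$. They have equal labels and contain $x^hW$ and $x^hW'$ at corresponding places. If $W+i\sim W'+i$ for some $i$, then $x^hW\sim x^hW'$ and Lemma~\ref{witness} applies.

Otherwise, each of the $2E+1$ windows $W+i$ lies in a class which shares its label with another class. By hypothesis there are at most $2E$ such classes of length $l-h$. Hence $W+i\sim W+i+d$ for some $0\le i<i+d\le h$, and so $x^hW\sim x^h(W+d)$. If $W\not\sim W+d$, Lemma~\ref{witness} applies again.

Suppose then that $W\sim W+d$. Run through $W,W-d,W-2d,\dots$ for as long as these are windows equivalent to $W$, and let $Z$ be the last one. Then $Z\sim Z+d$. If $Z$ starts in $[1,d]$ we are done. If not, $Z-d$ is a window inequivalent to $Z$, whereas
\[x^d(Z-d)=y^dZ\sim y^d(Z+d)=x^dZ.\]
Lemma~\ref{witness} now applies to $Z$. This proves the claim.

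Apply Lemma~\ref{sort} to $Q$. We obtain a set $T_1$ of $O(t\log2t)$ matches such that $y^hX$ and $y^hX'$ are equivalent under $\langle R_m\cup T_1\rangle$ for every match $(X,X')$ as above. By the mirror image of Lemma~\ref{witness}, under this congruence either $X$ and $X'$ are equivalent, or both are equivalent to windows ending in a fixed union of $O(t\log2t)$ intervals of length at most $h$. The mirror image of Lemma~\ref{sort} then gives a set $T_2$ of $O(t\log^22t)$ matches such that $\langle R_m\cup T_1\cup T_2\rangle$ agrees with $I$ at all lengths in $[3h,m]$. We conclude by Lemma~\ref{count}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
Let $k=|R|$, let $r(l)$ be the number of matches in $R$ shorter than $l$, and put
\[F(l)=s(l)+r(l),\qquad G(l)=\min_{l\le L\le n}F(L).\]
Since $F(n)=k$, both $G$ and $r$ are nondecreasing with values in $\{0,\dots,k\}$. So $[1,n]$ splits into at most $2k+1$ ranges $[j,M]$ on which both are constant. A range with $M<2j$ contributes $O(\delta\log\delta)$ to $g(I)$, by Lemma~\ref{scale}.

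Let $M\ge2j$. As $p(M+1)\le\delta(M+1)$, averaging gives an integer $m\in[M/2,M]$ with $s(m)\le2\delta+1$. Choose $L\ge M$ with $F(L)=G(M)=G(j)$. Let $J$ be generated by $R$ and all matches of length at least $L$, and put $\Delta(l)=q_J(l)-p(l)$. Then $\Delta(1)=\Delta(L)=\Delta(L+1)=0$. Lemma~\ref{slope}, applied to this generating set, gives
\[\Delta(l+1)-\Delta(l)\le F(L)-F(l)\qquad(1\le l\le L).\]
For $l\ge j$ the right side is at most $0$. For $l<j$ it is at most $F(m)-F(l)\le s(m)+r(j)-r(l)$. Let $\Lambda_j$ be the total length of the matches in $R$ shorter than $j$. Summing, we find
\[\Delta(l)\le\Delta(j)\le E:=j\lceil2\delta+1\rceil+\Lambda_j\qquad(j\le l\le m).\]

No generator of $J$ has its length in $[j,m)$. Hence $J$ is contained in $\langle R_m\rangle$ at the lengths in $[j,m]$, and Lemma~\ref{excess} applies. We treat the remaining lengths, those in $[j,6E)$ and $[m,M]$, by Lemma~\ref{scale}. The range therefore contributes
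\[O\bigl(\delta\log^2\delta+\delta\log\delta\,\log(E/j)\bigr)=O\bigl((1+\Lambda_j/j)\,\delta\log^2\delta\bigr).\]
The left ends $j$ of successive ranges with $M\ge2j$ at least double. So each match of $R$ contributes at most $2$ to the sum of the numbers $\Lambda_j/j$, and the proposition follows.
\end{proof}

\section{Power-free words and palindromic relations}

In this section $z$ is $e$-power-free, so two occurrences of a word of length $m$ are more than $m/e$ apart. We use a different argument, which loses no logarithm and applies to congruences other than $I$.

\begin{proposition}\label{free}
Let $H$ be a congruence generated by maximal matches. If $R\subseteq H$ generates $z$, then $g(H)=O(e^2|R|\,\delta)$.
\end{proposition}

Every match extends to a maximal one, so we may take $H=I$. With Lemma~\ref{double}, this gives the second assertion of Theorem~\ref{main}.

We first enlarge $R$ until it accounts for the middle half of every match of $H$. Write $a(l)=\lfloor l/4\rfloor$, abbreviated to $a$ when $l$ is understood.

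\begin{lemma}\label{middle}
There is a set $R^*$ with $R\subseteq R^*\subseteq H$ and $|R^*|\le3e|R|$ such that, for every match $(W,W')$ of $H$ of any length $l$, the windows $x^ay^aW$ and $x^ay^aW'$ are equivalent under $\langle R^*\rangle$.
\end{lemma}

\begin{proof}
Start from $R$. As long as some match of $H$ violates the conclusion, add a longest such match. Let $q$, $r$ and $f$ be as in Lemma~\ref{slope} for the current set, and put
\[\Phi(m)=\frac1{m-1}\sum_{i<m}f(i)=1+\frac1{m-1}\Bigl(q(m)-q(1)+\sum_{i<m}r(i)\Bigr)\qquad(2\le m\le n).\]
This function is nonnegative and nondecreasing in $m$. Initially it is at most $|R|$.

Suppose we add $(W,W')$, of length $l$. Then $l\ge2$, so $m=l-a\ge2$. The $a+1$ pairs $(x^iy^{a-i}W,\,x^iy^{a-i}W')$, $0\le i\le a$, were inequivalent and now become equivalent. They carry at least $\min(a+1,m/e)\ge m/(2e)$ different labels. So $q(m)$ drops by at least $m/(2e)$, while $q(1)$ and the $r(i)$ with $i<m$ do not change. Thus $\Phi(m)$ drops by at least $1/(2e)$.

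The successive values of $l$, and hence those of $m$, are nonincreasing. So at most $2e|R|$ matches are added.
\end{proof}

Call a nonempty word $w$ \emph{$t$-special} if $vw$ is a left special factor of $z$ for some word $v$ of length $t$. Nonempty prefixes of $t$-special words are $t$-special.

\begin{lemma}\label{special}
A factor $w$ is $t$-special for only $O(e\delta)$ values of $t\in[1,|w|]$.
\end{lemma}

\begin{proof}
Put $h=|w|$. Pad $z$ on both sides with infinitely many copies of a new letter. The padded word has at most $(\delta+2)l$ factors of length $l$. Let $N(t)$ be the number of its factors $vw$ with $|v|=t$. Then $N(t+1)\ge N(t)$, with strict inequality if $w$ is $t$-special. So it suffices to bound $N(h+1)$.

For each factor $vw$ with $|v|=h+1$ and each integer $0\le i<h/e$, choose a factor of length $3h$ in which $vw$ occurs after the first $i$ letters. These factors are all different, because occurrences of $w$ are more than $h/e$ apart. Hence $N(h+1)\,h/e\le3h(\delta+2)$.
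\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
Form the spaces $A_l$ and $\Soc$ for $J=\langle R^*\rangle$. Let $K_l\subseteq A_l$ be spanned by the differences $[W]-[W']$ of $H$-equivalent windows, and put $N_l=xK_{l+1}+yK_{l+1}\subseteq K_l$. The quotient $A_l/K_l$ has dimension $q_H(l)$. A basis of $A_l/N_l$ is obtained from the classes of $H^l$ by imposing the matches of $R^*$ of length $l$. Therefore
\begin{equation}\label{linear}
g(H)\le|R^*|+\sum_l\dim K_l/N_l.
\end{equation}

The space $K_l$ is the direct sum of its parts $K_w$ supported on the single labels $w$. We use two facts:
\begin{gather}
x^ay^aK_l=0,\label{kill}\\
K_w\subseteq N_{|w|}\ \text{ unless $w$ is both left and right special.}\label{bispecial}
\end{gather}
The first is Lemma~\ref{middle}. For the second, suppose that $w$ is not left special. Then no occurrence of $w$ is a prefix of a window of a maximal match. So every chain of moves between occurrences of $w$, using the maximal matches that generate $H$, extends one position to the left. This gives $K_w\subseteq xK_{|w|+1}$. The other case is symmetric.

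For $0\le t\le a$, put $D_l^t=K_l\cap\ker x^t$ and $\bar D_l^t=K_l\cap\ker x^ay^t$. By \eqref{kill},
\[0=D_l^0\subseteq\dots\subseteq D_l^a=\bar D_l^0\subseteq\dots\subseteq\bar D_l^a=K_l.\]
For $1\le t\le a$, let $d_l^t$ be the dimension of $D_l^t/(D_l^{t-1}+D_l^t\cap N_l)$, and define $\bar d_l^t$ likewise. Then
\[\sum_l\dim K_l/N_l=\sum_{t\ge1}\sum_{l\ge4t}\bigl(d_l^t+\bar d_l^t\bigr).\]
The space $\Soc$ is the direct sum of its parts $\Soc_w$, where $\Soc_w$ is supported on the labels $cwc'$ with $c,c'$ letters. We claim that, for each $t\ge1$,
\begin{equation}\label{charge}
\sum_{l\ge4t}d_l^t\le\sum_{\substack{w\ t\text{-special}\\|w|\ge t}}\dim\Soc_w,
\end{equation}
and that the same holds for $\bar d_l^t$ with the mirror notion of a $t$-special word.

The map $x^{t-1}$ identifies $D_l^t/D_l^{t-1}$ with a subspace $U_l$ of $K_{l-t+1}\cap\ker x$. Both $D_l^t$ and $U_l$ are direct sums according to the suffix of length $l-t$ of the label. Let $B_l\subseteq U_l$ be the sum of the parts for which this suffix is $t$-special. By \eqref{bispecial}, the other parts come from $D_l^t\cap N_l$. Also $yD_{l+1}^t\subseteq D_l^t\cap N_l$ and $yB_{l+1}\subseteq B_l$. It follows that $d_l^t\le\dim B_l-\dim yB_{l+1}$, and hence
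\[\sum_{l\ge4t}d_l^t\le\dim B_{4t}+\sum_{l>4t}\dim(B_l\cap\ker y).\]
Now $y^tB_{4t}\subseteq x^{t-1}K_{3t}$ and $a(3t)\le t-1$, so \eqref{kill} gives $y^{2t-1}B_{4t}=0$. Thus
\[\dim B_{4t}=\sum_{i=0}^{2t-2}\dim(y^iB_{4t}\cap\ker y).\]
All the kernels in the last two displays lie in $\Soc$, at pairwise different lengths. They are supported on labels $cwc'$ with $w$ $t$-special and $|w|>t$. This proves \eqref{charge}.

Similarly, $x^ay^{t-1}$ identifies $\bar D_l^t/\bar D_l^{t-1}$ with a subspace $\bar U_l$ of $K_{l-a-t+1}\cap\ker y$. We split $\bar D_l^t$ according to the word $w$ left by deleting the first $a$ and last $t$ letters of the label, and split $\bar U_l$ correspondingly. Let $\bar B_l\subseteq\bar U_l$ be the sum of the parts for which $wv$ is right special for some $v$ of length $t$. The other parts again come from $\bar D_l^t\cap N_l$.

Let $\theta_l$ be $x$ if $a(l+1)=a(l)$, and the identity otherwise. We have $x\bar D_{l+1}^t\subseteq\bar D_l^t\cap N_l$, and the image of this space in $\bar U_l$ is $\theta_l\bar U_{l+1}$. Since $\theta_l\bar B_{l+1}\subseteq\bar B_l$, we get $\bar d_l^t\le\dim\bar B_l-\dim\theta_l\bar B_{l+1}$. Moreover $\bar B_{4t}\subseteq y^{t-1}K_{3t}$, so $x^{t-1}\bar B_{4t}=0$. Therefore
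\[\sum_{l\ge4t}\bar d_l^t\le\sum_{i=0}^{t-2}\dim(x^i\bar B_{4t}\cap\ker x)+\sum_{l\ge4t,\ \theta_l=x}\dim(\bar B_{l+1}\cap\ker x).\]
These kernels too lie in $\Soc$ at pairwise different lengths. The middle words of their labels are longer than $t$ and are $t$-special in the mirror sense. The claim follows.

Now sum over $t$. By Lemma~\ref{special} and its mirror image, each $\Soc_w$ is counted $O(e\delta)$ times. By Lemmas~\ref{slope} and~\ref{middle}, $\dim\Soc\le|R^*|\le3e|R|$. We conclude by \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pal}]
Choose one interval in each class counted by $\lambda(u)$. Any palindromic interval $P$ is carried, by reflections of longer palindromic intervals, onto an interval $P'$ which is chosen or is not maximal. The reflection of $P$ is conjugate to that of $P'$ by those longer reflections. If $P'$ is not maximal, its reflection is itself the restriction of a longer one. By downward induction on length, every palindromic relation is a composition of restrictions of the chosen ones. As $\mu(u)$ is finite, the chosen relations generate $u$. Thus $\mu\le\lambda$.

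For the other inequality, let $z=\$u\#u^R\$'$, and let $H$ be generated by the matches $(P^+,P^-)$ with $P$ palindromic. The maximal intervals $P$ suffice, and they give maximal matches. The construction of Lemma~\ref{double}, applied to a smallest palindromic generating set, gives a set $R\subseteq H$ which generates $z$ and has at most $\mu+\sigma$ elements. By Proposition~\ref{free} it remains to show that $\lambda(u)\le g(H)$.

Let $P_1,\dots,P_k$, listed from left to right, form a class of length $l$ counted by $\lambda(u)$. The windows $P_i^\pm$ form one class of $H$. The reflection of a longer palindromic interval reverses the order of the consecutive $P_i$ contained in it. It fixes none of them, since they are maximal. Hence it changes the parity of $i$, and the corresponding move also exchanges $+$ and $-$. It follows that $P_1^+$ and $P_1^-$ are inequivalent under $H^l$. So each such class contributes at least $1$ to $g_H(l)$.
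\end{proof}

\section{A family of words with a quadratic gap}

\begin{proposition}\label{sharp}
There is a constant $e$ such that, for every $k\ge2$, some $e$-power-free word on $3k$ letters is generated by $O(k)$ translations and has $\beta\ge k(k-1)$ and $\chi\ge k(k-1)$.
\end{proposition}

By Lemma~\ref{double} these words have $\delta=O(k)$. They therefore attain the second bound of Theorem~\ref{main} up to a constant.

\begin{proof}
We code the rotation of $\mathbb R/\mathbb Z$ by $\alpha=(\sqrt5-1)/2$. We use two standard facts: $\|i\alpha\|\ge1/(3|i|)$ for $i\ne0$, and an orbit avoids an arc of length $\ell$ for at most $O(1/\ell)$ consecutive steps.

Take disjoint open arcs $O_1,\dots,O_{2k}$ such that any points $c_r\in O_r$ cut the circle into arcs shorter than $1/2$. We shrink the $O_r$ in $k$ stages. Each stage defines an integer $n$; let $n'$ be that of the previous stage, with $n'=1$ at the start. Choose integers
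\[i_1<\dots<i_k<-3n',\qquad3n'<j_1<\dots<j_k\]
with $i_r\alpha\in O_{2r-1}$ and $j_r\alpha\in O_{2r}$. Choose $n>\max(|i_1|,j_k)$ so large that $\Omega=(0,1/(6n))$ satisfies $i_r\alpha+\Omega\subseteq O_{2r-1}$ and $j_r\alpha+\Omega\subseteq O_{2r}$ for all $r$. Take disjoint open subarcs $\Omega_1<\dots<\Omega_{2k}$ of $\Omega$. Replace $O_{2r-1}$ by $i_r\alpha+\Omega_{2r-1}$, and $O_{2r}$ by $j_r\alpha+\Omega_{2r}$.

After the last stage fix $c_r\in O_r$. Our letters are the $2k$ arcs, closed on the left and open on the right, between these points. Let $U(\xi)$ be the two-sided word whose $i$th letter is the arc containing $\xi+i\alpha$. Call its factors \emph{legal}. Since the letters are arcs shorter than $1/2$, prescribing $U(\xi)$ on an interval of positions confines $\xi$ to a single half-open arc, possibly empty.

\smallskip
\emph{The word.} Fix a stage. The points $\eta_{2r-1}=c_{2r-1}-i_r\alpha$ and $\eta_{2r}=c_{2r}-j_r\alpha$ lie in $\Omega$ in increasing order. By the bound on $\|i\alpha\|$, they are the only points $c_r-i\alpha$ in $\Omega$ with $|i|\le n$. Choose $\xi_0<\dots<\xi_k$ in $\Omega$ with $\xi_{r-1}<\eta_{2r-1}<\eta_{2r}<\xi_r$. On $[-n,n]$, the words $U(\xi_{r-1})$ and $U(\xi_r)$ differ exactly at $i_r$ and $j_r$. Let
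\[Z=U(\xi_0)[-n,-1]\;U(\xi_k)[0,n],\]
indexed by $[-n,n]$. It differs from $U(\xi_r)$ exactly at $i_1,\dots,i_r$ and $j_{r+1},\dots,j_k$.

Let $Z_1,\dots,Z_k$ be the words of the $k$ stages. Let $Y=U(0)[1,N]$ contain every legal word of length at most $|Z_k|$. With new letters $\#_1,\dots,\#_k$, put
\[u=Y\#_1Z_1\#_2Z_2\cdots\#_kZ_k.\]

Arrange the points $i\alpha$, $1\le i\le N$, around the circle. By the three-distance theorem \cite{So}, the map sending $i$ to the index of the next point is a translation on each of at most three intervals. Delete the $2k$ indices whose successor carries another letter. What remains consists of at most $2k+3$ translations, and they generate $Y$. Two more for each $Z_t$ copy its halves from $Y$. So $O(k)$ translations generate $u$.

Suppose a legal word has period $d$ and length $d+L$. Then $L$ consecutive orbit points avoid the arc, of length $\|d\alpha\|$, of those $\xi$ for which $c_1$ lies on the short arc between $\xi$ and $\xi+d\alpha$. Thus $L=O(d)$. A power in $u$ contains no $\#_t$, so it is a product of at most two legal words. Its exponent is therefore bounded by an absolute constant.

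\smallskip
\emph{The disconnected factors.} Fix a stage and $1\le r<k$, and put $w=Z[i_r+1,j_{r+1}-1]$. The arc of those $\xi$ for which $U(\xi)$ shows $w$ at these positions contains $\xi_r$. The positions include $j_r$ and $i_{r+1}$, so this arc lies in $[\eta_{2r},\eta_{2r+1})$. There $U(\xi)[-n,n]$ is constant. Hence $w$ has a unique legal extension on each side, and these differ from $c=Z[i_r]$ and $c'=Z[j_{r+1}]$ respectively.

Next, no word $Z[i_t,j_t]$ is legal. Indeed, those $\xi$ for which $U(\xi)$ agrees with $Z$ strictly between $i_t$ and $j_t$ form an arc containing $[\xi_{t-1},\xi_t]$. Agreement also at $i_t$ defines a subarc containing $\xi_{t-1}$. Agreement also at $j_t$ defines a subarc containing $\xi_t$. Neither contains $\eta_{2t-1}$, so they are disjoint.

Every occurrence of the legal word $w$ in $Z$ therefore lies strictly between some $i_t$ and $j_{t+1}$, where $i_0=-n-1$ and $j_{k+1}=n+1$. There $Z$ agrees with $U(\xi_t)$. If the occurrence is shifted by $d$ from the original one, then $\xi_t+d\alpha\in\Omega$ and $|d|\le2n$. This forces $d=0$, so $w$ occurs only once in $Z$.

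The words of earlier stages are shorter than $w$. In those of later stages, all factors of length at most $2n+1$ are legal. So no other occurrence of $w$ in $u$ is preceded by $c$ or followed by $c'$. As $w$ also occurs in $Y$, its extension graph is disconnected, and $wc'$ is counted by $\chi(u)$. The $k(k-1)$ words $w$ obtained in this way are distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chi}]
Let $wc'$ be counted by $\chi(u)$, with $w$ nonempty. Then $c'$ is the only right vertex in its component of the extension graph of $w$. Otherwise some neighbour $c$ of $c'$ would make $cw$ right special, and $cwc'$ would be a longer right extension. As $w$ is right special, $\kappa(w)\ge2$, and $w$ accounts for at most $\kappa(w)\le2(\kappa(w)-1)$ such words. Thus $\chi\le2\beta+\sigma+1$.

The upper bounds now follow from Theorem~\ref{main}, Lemma~\ref{double} and $\nu+\sigma\le b$. The words of Proposition~\ref{sharp} have $3k\le b=O(k)$ by \cite{SB}, which gives the lower bound.
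\end{proof}

\section{The growth of $\nu$ on the factors of an infinite word}

Let $\pi$ be a nonempty prefix of a uniformly recurrent word $\omega$. Cutting $\omega$ before each occurrence of $\pi$ factorizes it into \emph{return words}. Numbering these in order of first appearance gives $\omega=\theta(\omega')$, where $\theta(i)$ is the $i$th return word and $\omega'$ is the \emph{derived word}. We recall three facts about a primitive morphic word $\omega$.
\begin{itemize}
\item It has finitely many derived words \cite{Du}.
\item It is linearly recurrent: for some $C$, every factor of length $Cl$ contains all factors of length $l$ \cite{DHS}. In particular $\delta$ is bounded on its factors.
\item If the morphism has constant length and $\omega$ is aperiodic, then $\omega$ is not eventually dendric \cite[Section~3]{GGLS}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{infinite}]
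(i) By Theorem~\ref{main} and the last assertion of Lemma~\ref{double}, $\nu$ is bounded on the factors of $\omega$ if and only if $\beta$ is. By \eqref{cycles}, this happens exactly when only finitely many extension graphs contain a cycle. Suppose this holds and $\omega$ is recurrent. Formula \eqref{second} is then valid in $\omega$. It shows that $s$ is eventually nonincreasing, and drops at the length of every long factor with a disconnected graph. Since $s\ge0$, there are finitely many such factors, so $\omega$ is eventually dendric. The converse is immediate.

(ii) Lemma~\ref{scale} gives $\beta(u)=O(\log|u|)$. By Theorem~\ref{main} it suffices to prove $\beta(u)=\Omega(\log|u|)$. In view of \eqref{cycles} and linear recurrence, it is enough to find $C'$ such that, for every $l\ge1$, some factor with length in $[l,C'l]$ has a cycle in its extension graph.

Let $\pi$ be a nonempty prefix and $\omega=\theta(\omega')$ as above. Cutting a factor $w$ containing $\pi$ at the occurrences of $\pi$ gives $w=v\,\theta(w')\,\pi v'$. Here $v$ precedes the first occurrence and $v'$ follows the last. Then $cwc'$ is a factor of $\omega$ if and only if $\omega'$ has a factor $iw'j$ with
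\[i\in L_c(v)=\{i\mid cv\text{ is a suffix of }\theta(i)\},\quad j\in L'_{c'}(v')=\{j\mid\pi v'c'\text{ is a prefix of }\theta(j)\pi\}.\]
So the extension graph of $w$ depends only on $\omega'$, on $w'$, and on the families $(L_c(v))_c$ and $(L'_{c'}(v'))_{c'}$.

Define the \emph{type} of $\pi$ to be $\omega'$ together with the two sets of families obtained as $v$ and $v'$ vary. There are finitely many types. Take one prefix of each type. By (i) and uniform recurrence, it lies in a factor whose extension graph has a cycle. Record $w'$ and the two families for that factor.

For any prefix $\pi$ of the same type, choose $v$ and $v'$ giving the recorded families. Then $v\,\theta(w')\,\pi v'$ is a factor with the same extension graph. Only finitely many words $w'$ were recorded, and return words have length $O(|\pi|)$. Hence this factor has length between $|\pi|$ and $C'|\pi|$, as required.

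The statements about $b$ follow from $\nu\le b\le4(\beta+\sigma)$, where the last inequality combines Lemma~\ref{count}(iii) with \cite{SB}.
\end{proof}

\end{document}
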